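# Closed-form laws of motion for N interacting spiral waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral waves in excitable and oscillatory media push on each other at the interfaces where their fronts collide. A recent heuristic theory writes the resulting drift as an integral over these interfaces. Here we obtain the interaction in closed form and prove an error bound. The result holds for well-separated spirals of any number, chirality and phase in a reaction-diffusion medium that meets explicit stability conditions. The force and torque are pairwise additive. They are fixed by two exponents and three amplitudes of the medium, and they account for the curvature and free motion of the interfaces. Although the drift is exponentially small in the separation, its relative error is small as soon as the solution is uniformly close to a patchwork of spirals. The law gives a classification of distant bound pairs, a sum rule for the violation of action and reaction, and an instability criterion for frozen multi-spiral patterns.

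## I. Introduction

A medium with many spiral waves, such as fibrillating cardiac tissue, divides into regions that are each paced by one spiral. De Coster et al. [1] proposed a mechanics for such states, in which a mass tensor times the drift velocity equals a force integrated along the collision interfaces. They linearize the deflection of the fronts and project it onto the spiral's response functions [2]. However, the deflection is not small, and the drift is exponentially small, so discarded terms may be as large as the answer. Their pair force also remains an unevaluated function of two distances.

Explicit laws are known for the complex Ginzburg-Landau equation, from formal asymptotics [3–6]. The closest to ours is the N-body system of Brito, Aranson and Chaté [7], which sums the forces of straight interfaces placed according to the phase differences. The interface geometry was described in [8]. For excitable media, Marcotte and Grigoriev [9] expressed the drift near a wall as a boundary integral of response functions. On the rigorous side, Sandstede and Scheel [10] developed the linear theory of spirals in exponentially weighted spaces, and proved that a centered spiral persists on a large disk with exponentially small corrections. We are not aware of a proved N-spiral force law for general kinetics.

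This work gives such a law for the planar system

$$\partial_t\mathbf u=\mathbf P\Delta\mathbf u+\mathbf F(\mathbf u),\tag{1}$$

where $\mathbf F$ is smooth and $\mathbf P$ is diagonal and positive. The medium must have a linearly stable spiral, a simple leading spatial decay exponent that obeys a gap condition, and a profile for the head-on collision of plane waves. These assumptions are stated as (A1)–(A4) in the Methods section.

## II. Results

**Location of collision interfaces.** Spiral $j$ has center $\vec X_j$, rotation phase $\Phi_j$ and chirality $\sigma_j=\pm1$. In polar coordinates around its center, its unperturbed field $\mathbf U_j$ has activation phase

$$\phi_j=\Phi_j+\sigma_j\theta_j-f(r_j),\qquad f(r)=kr+k_1\ln r .$$

Let $\vec N_{jl}$ be the unit vector from spiral $j$ to a neighbor $l$. Let $\theta_{jl}$ be its polar angle and $\vec T_{jl}$ its counterclockwise rotation by $90^\circ$. The interface $\phi_j=\phi_l$ crosses the connecting segment at distances $d_{jl}$ from $j$ and $d_{lj}$ from $l$, where

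$$\begin{aligned}d_{jl}+d_{lj}&=|\vec X_j-\vec X_l|,\\ f(d_{jl})-f(d_{lj})&=\Phi_j-\Phi_l+\sigma_j\theta_{jl}-\sigma_l\theta_{lj}\pmod{2\pi}.\end{aligned}\tag{2}$$

The branch is set by the initial pattern and continued in time. Near these crossing points, the boundary of the region of influence is $r_j=\rho_j(\theta_j)$, with

$$\rho_j(\theta)=\min_l\Big[d_{jl}+\frac{d_{jl}^2}{4}\Big(\frac1{d_{jl}}+\frac1{d_{lj}}\Big)(\theta-\theta_{jl})^2\Big].\tag{3}$$

Angle differences are taken in $(-\pi,\pi]$. We write $d_j=\min_l d_{jl}$.

**Multi-spiral states.** Let $\kappa=a+ib$ be the decay exponent of (A3), and let $\mathbf Q$ be the nonlinear deflection profile of (A4). Fix a constant $c_0$. For a large length $d$, put $\Lambda=a^{-1}\ln d$ and define the inner part of each region by

$$K_j=\{r_j\le\min(\rho_j(\theta_j),\,d_j+\Lambda)\}.$$

We call a solution with $|\mathbf u|\le c_0$ a *multi-spiral state of scale $d$ and tolerance $\delta$* on $[0,t_1]$ if there are Lipschitz coordinates $q_j=(\vec X_j,\Phi_j)$ and a graph of neighbors with three properties:

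1. Each spiral has a neighbor, $d\le d_{jl}\le c_0d$, and the directions from a spiral to different neighbors differ by at least $1/c_0$.
2. The coordinates vary slowly: $|\dot{\vec X}_j|+|\dot\Phi_j-\omega|\le\delta$.
3. On $K_j$,

$$|\mathbf u-\mathbf U_j-\mathbf Q(r_j-\rho_j,\phi_j)|\le\delta .\tag{4}$$

This is the patchwork picture of [1] with a stated accuracy. The tolerance need not be exponentially small. Only boundedness is required outside the sets $K_j$, in particular at strongly oblique collisions and triple junctions.

**Spatial and rotational drift laws.** Define the kernel

$$G(d_1,d_2)=d_1^{\alpha}\,e^{-\kappa d_1}\sqrt{\frac{d_1d_2}{d_1+d_2}},\qquad G_{jl}=G(d_{jl},d_{lj}).\tag{5}$$

The exponent $\alpha$ and three amplitudes $A_N,A_T,A_\Phi$ are constants of the medium, given by Eqs. (15) and (22). They are real when $\kappa$ is real.

**Theorem 1.** *Assume (A1)–(A4). There are $C,\mu,\eta_0>0$, depending only on the medium and $c_0$, with the following property. If a multi-spiral state has*

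$$\eta=\delta+\sqrt{(\ln d)/d}\le\eta_0,$$

*then its coordinates can be corrected by at most $C\eta$ so that, for $Cd\le t\le t_1$,*

$$\begin{aligned}\frac{d\vec X_j}{dt}&=\sum_l\Big(\mathrm{Re}[A_NG_{jl}]\,\vec N_{jl}+\sigma_j\,\mathrm{Re}[A_TG_{jl}]\,\vec T_{jl}\Big)+\vec\varepsilon_j,\\ \frac{d\Phi_j}{dt}&=\omega+\sum_l\mathrm{Re}[A_\Phi G_{jl}]+\varepsilon_j^\Phi .\end{aligned}\tag{6}$$

*The sums run over the neighbors of $j$, and*

$$|\vec\varepsilon_j|+|\varepsilon_j^\Phi|\le C\eta^\mu\max_l|G_{jl}| .\tag{7}$$

Without the error terms, Eqs. (2), (5) and (6) form a closed system of $3N$ equations. The bound is uniform in $N$ and $t_1$. It is relative to each spiral's own force scale, so it remains informative when a neighbor moves exponentially faster.

If the head-on collision is itself stable, the tolerance does not have to tend to zero.

**Theorem 2.** *Assume also (A5). Suppose that (4) holds with $3\Lambda$ in place of $\Lambda$, and that $d_{jl}\le d_j+\Lambda$ for all neighbors, which is automatic for a pair. Then there is a fixed $\delta_0>0$ such that, for all $\delta\le\delta_0$, the factor $C\eta^\mu$ in (7) can be replaced by one that tends to zero as $d\to\infty$.*

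**Force and mass.** The law corrects earlier descriptions in three ways.

First, the deflection cannot be linearized. The boundary layer equation of [1] is the linearization of $\partial_t\phi=\omega_0+\Gamma\Delta\phi+A|\nabla\phi|^2$, for which $\kappa=2Ak/\Gamma$. The exact head-on collision in this equation is

$$\phi=\omega t+\frac{2k}{\kappa}\ln\Big(2\cosh\frac{\kappa z}{2}\Big).$$

Its deflection has the tail $(2k/\kappa)e^{\kappa z}$ as $z\to-\infty$, whereas the linearized problem gives $(k/\kappa)e^{\kappa z}$. The force is proportional to this tail, see Eq. (21). Linearization therefore loses a factor of two in this model, however large the separation.

Second, the mass drops out for distant spirals. Lemma 2 shows that the mass matrix differs from the identity by an exponentially small amount, far below the error of any leading-order force.

Third, at given $d_1$ the neighbor's distance enters only through the curvature factor $\sqrt{2d_2/(d_1+d_2)}$, which is the same in every medium. This factor is absent from [7], as are the angular and logarithmic terms in (2). Each of them can change the force by a factor of order one.

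**Spiral pair dynamics.** For two spirals, let $D=d_{12}+d_{21}$ be the separation and $s=d_{12}-d_{21}$ the imbalance. Assume $A_N\neq0$, and put

$$B=\frac{A_\Phi}{kA_N},\qquad \zeta(D)=A_N\,G(D/2,D/2).$$

For bounded $s$ and either combination of chiralities, the leading-order law is

$$\dot D=-2\,\mathrm{Re}\Big[\zeta\cosh\frac{\kappa s}2\Big],\qquad \dot s=-2\,\mathrm{Re}\Big[B\zeta\sinh\frac{\kappa s}2\Big].\tag{8}$$

If $\kappa$ is real, $\dot D$ has a fixed sign and (8) has no bound pair.

If $b>0$, the bound pairs of (8) correspond to the real roots of

$$H(s)=\mathrm{Im}B\,\sinh(as)+\mathrm{Re}B\,\sin(bs).\tag{9}$$

Each root gives a ladder of separations with asymptotic spacing $2\pi/b$. At large $D$, their stability is as follows:

- If $H'(s)>0$, every pair on the ladder is a saddle.
- If $H'(s)<0$ and $\mathrm{Im}(\kappa B)\ne b$, every second pair is stable.

Symmetric pairs are thus all unstable when $\mathrm{Im}(\kappa B)>0$, and stable ones exist when $\mathrm{Im}(\kappa B)<0$. This criterion replaces the statement in [1] that symmetric pairs are generally stable. It accommodates the symmetry breaking found for the Ginzburg-Landau equation [5].

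If $\mathrm{Im}B<0<\mathrm{Im}(\kappa B)$, then $H$ first rises and eventually tends to $-\infty$. Apart from degenerate cases, stable pairs then exist and all of them are asymmetric. Asymmetric pairs have been seen in simulations [11].

**A sum rule for non-reciprocity.** Take a polygon of neighboring spirals, numbered counterclockwise, with interior angles $\Theta_j=\theta_{j,j-1}-\theta_{j,j+1}$. When (2) is summed around the polygon, the rotation phases cancel:

$$\sum_j\big[f(d_{j,j+1})-f(d_{j+1,j})\big]=-\sum_j\sigma_j\Theta_j-2\pi n,\qquad n\in\mathbb Z .$$

For bounded imbalances, (5) then gives

$$\prod_j\frac{G_{j,j+1}}{G_{j+1,j}}=\exp\Big[\frac\kappa k\Big(\sum_j\sigma_j\Theta_j+2\pi n\Big)\Big]\big(1+O(1/d)\big).\tag{10}$$

Unless $\sum_j\sigma_j\Theta_j\in2\pi\mathbb Z$, no choice of phases puts all interfaces at the midpoints. Nor can any masses $m_j$ restore reciprocity at leading order, in the sense $m_j|G_{jl}|=m_l|G_{lj}|$. A triangle escapes this obstruction only if one spiral rotates opposite to the other two and sits at a right angle. The midpoint state used in the fibrillation model of [1] therefore does not exist on a generic network containing a triangle.

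**Spiral competition.** Let $\kappa$ be real. By (2), $\nabla_{\vec X_j}d_{jl}=-\vec N_{jl}/2$ and $\partial_{\Phi_j}d_{jl}=1/(2k)$, up to $O(1/d)$. The leading-order vector field in (6) thus has divergence

$$\frac\kappa2\Big(A_N-\frac{A_\Phi}{k}+O(1/d)\Big)\sum_{j,l}G_{jl}.\tag{11}$$

This is the trace of the Jacobian, and all $G_{jl}$ are positive. If $A_N>A_\Phi/k$, every frozen state of the leading-order law is therefore unstable at large $d$. This holds for finite and periodic patterns of any geometry and chirality. A criterion based on phases alone, as in [1], predicts stability whenever $A_\Phi/k>0$. It misses this instability because positions and phases evolve on the same time scale.

## III. Discussion

A rough description of the pattern determines an exponentially small drift for the following reason. Stability forces any deviation from the free spiral to decay toward the core, at a rate close to $\gamma$. The sensitivity grows toward the core at rate $a$. When $2\gamma>a$, nonlinear effects are confined to a layer at the interface, where the head-on collision profile describes them.

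The constants can be obtained without a multi-spiral simulation. They require only a single spiral, its response functions, and the one-dimensional collision.

The result has limits:

- The theorems apply while the solution remains a multi-spiral state. We do not prove that it does, and breakup or a faster source can end such a state.
- We have not verified (A1)–(A5) for a particular cardiac model, and we report no simulations.
- Strictly non-diffusing variables, meander and small regions of influence are not covered. The mass corrections of [1] may matter in the last case.
- The statements on pairs and frozen states concern the leading-order law. By (7) and a quadratic Lyapunov function, a stable pair of (8) attracts nearby multi-spiral states to within $O(\eta^\mu)$. We do not construct exact bound solutions of (1).

## IV. Conclusion

Well-separated spiral waves obey an explicit pairwise law with a controlled relative error. Its kernel combines an exponential in the distance to the interface with a universal curvature factor. Binding of distant pairs is decided by one elementary function, and non-reciprocity around a loop is constrained by angles and chiralities.

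## V. Methods

### A. Assumptions on the medium

The framework follows Sandstede and Scheel [10, 12].

**(A1) Archimedean spiral.** Equation (1) has a bounded solution $\mathbf U(\vec x,\omega t)$ with $\omega>0$, where $\mathbf U(\vec x,\Phi)=\mathbf V(r,\Phi+\theta-f(r))$ and $k\neq0$. The profile is $2\pi$-periodic in $\phi$, and

$$\mathbf V=\mathbf V_0(\phi)+\mathbf V_1(\phi)/r+O(r^{-2}),$$

together with its derivatives. This is the far-field form derived in [10]. The mirror image has $\sigma=-1$.

**(A2) Linear stability.** Let $\Psi(t,t')$ be the evolution linearized about this spiral, and let $\|\mathbf v\|_\gamma=\sup e^{-\gamma r}|\mathbf v|$ for some $\gamma>0$. There are response functions $\mathbf W^\nu(\vec x,\Phi)$, $\nu\in\{X,Y,\Phi\}$, periodic in $\Phi$ and of size $O(e^{-\gamma_1r})$ for some $\gamma_1>\gamma$, with

$$\omega\partial_\Phi\mathbf W^\nu+\mathbf P\Delta\mathbf W^\nu+\mathbf F'(\mathbf U)^T\mathbf W^\nu=0,\qquad\langle\mathbf W^\nu,\partial_{\nu'}\mathbf U\rangle=\delta^\nu_{\nu'} .\tag{12}$$

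Here $\partial_\nu$ differentiates with respect to the spiral's coordinates, and $\langle\cdot,\cdot\rangle$ is the integral over the plane. For some $\lambda>0$,

$$\|\Psi(t,t')\mathbf v\|_\gamma\le Ce^{-\lambda(t-t')}\|\mathbf v\|_\gamma$$

whenever $\mathbf v$ is orthogonal to all $\mathbf W^\nu$ at time $t'$.

**(A3) Leading exponent.** On $2\pi$-periodic functions define

$$\mathcal A(\xi)=\mathbf P(\xi+k\partial_\phi)^2+\omega\partial_\phi+\mathbf F'(\mathbf V_0)^T .$$

Among the poles of $\mathcal A^{-1}$ with $\mathrm{Re}\,\xi\ge\gamma$, those with the least real part are one real pole $\kappa=a$, or one pair $\kappa,\bar\kappa$ with $\kappa=a+ib$, $b>0$. The pole is simple, with residue $\mathbf w\,(\mathbf w^*,\cdot)$, where $(\cdot,\cdot)$ is the bilinear average over $\phi$. We require

$$\gamma<a<2\gamma .$$

In the phase equation of Sec. II, the far-field growth rate in the weighted norm is $\Gamma\gamma(\gamma-\kappa)$. There the far field allows every $0<\gamma<a$.

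**(A4) Head-on collision.** There is a bounded solution $\mathbf S(z,\omega t)$ of (1), even in $z$ and $2\pi$-periodic in its second argument, with

$$\mathbf Q(z,\phi):=\mathbf S(z,\phi+kz)-\mathbf V_0(\phi)=O(e^{\gamma z}),\qquad z\le0 .$$

This is a symmetric sink in the terminology of [12].

**(A5) Stability of the collision** (Theorem 2 only). The planar linearization about $\mathbf S$ decays exponentially in the norm $\sup e^{\gamma_2|z|}|\mathbf v|$, for some $0<\gamma_2<\gamma$.

### B. Mathematical derivation

Constants $C$ depend only on the medium and $c_0$, and $\eta$ is small.

**(i) Describe the interfaces.** Consider points with $|r_j-d_{jl}|\le C\Lambda$ and $|\theta_j-\theta_{jl}|\le C\sqrt{\Lambda/d}$. With $D=d_{jl}+d_{lj}$, the cosine rule gives

$$r_l=D-r_j+\frac{D\,d_{jl}}{2d_{lj}}(\theta_j-\theta_{jl})^2+O(\Lambda^2/d).$$

The angular and logarithmic terms of both phases vary by $O(\sqrt{\Lambda/d})$ on this set. Where neighbor $l$ attains the minimum in (3), Eq. (2) therefore gives

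$$z:=\frac{\phi_l-\phi_j}{2k}=r_j-\rho_j(\theta_j)+O\big(\sqrt{\Lambda/d}\big).\tag{13}$$

This justifies (3). Since $f'=k+O(1/d)$, Eq. (2) also makes $d_{jl}$ a uniformly Lipschitz function of the positions and of $\Phi_j-\Phi_l$. Hence $|\dot d_{jl}|\le C\delta$.

Now fix $j$ and drop it from $r,\theta,\rho,K$. Let $R(\theta,t)$ be $\min(\rho,d_j+\Lambda)$, mollified over angles of width $1/d$. Wherever $\rho\le d_j+\Lambda$, we have $|\theta-\theta_{jl}|\le C\sqrt{\Lambda/d}$. Mollification thus changes the function by $O(\eta)$, and

$$\frac{|R_\theta|}{d}+\frac{|R_{\theta\theta}|}{d^2}+|R_t|\le C\eta,\qquad\oint e^{-aR}d\theta\le Cd^{-1/2}e^{-ad_j}.\tag{14}$$

**(ii) Find the tails of the response functions.** Assumption (A2) determines the $\mathbf W^\nu$ uniquely, so they are covariant under rotations. Write

$$\mathbf W^X+i\mathbf W^Y=e^{i\theta}(\mathbf W^N+i\sigma\mathbf W^T).$$

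Then $\mathbf W^N,\mathbf W^T,\mathbf W^\Phi$ are real functions of $(r,\phi)$, the same for both chiralities. Define

$$\alpha=\Big(\mathbf w^*,\,-\mathbf P(1-2k_1\partial_\phi)(\kappa+k\partial_\phi)\mathbf w+[\mathbf F''(\mathbf V_0)\mathbf V_1]^T\mathbf w\Big),\tag{15}$$

and put $E(r)=(1+r)^{\mathrm{Re}\,\alpha}e^{-ar}$.

**Lemma 1.** *The response functions and their derivatives are $O(E)$. There are constants $C_N,C_T,C_\Phi$ such that, together with first derivatives,*

$$\mathbf W^\nu=\mathrm{Re}\big[C_\nu r^\alpha e^{-\kappa r}\mathbf w(\phi)\big]+O(r^{-1/2}E),\qquad\nu=N,T,\Phi .$$

*Proof.* We combine a contour shift with Levinson's method [13]. Related expansions of eigenfunctions appear in [10].

*Radial equation.* Take $\sigma=1$. Let $\mathbf Y=\mathbf W^\Phi$ with $m=0$, or $\mathbf Y=\mathbf W^N+i\mathbf W^T$ with $m=1$. In (12), the Laplacian acts on $\mathbf Y$ as

$$(\partial_r-f'\partial_\phi)^2+r^{-1}(\partial_r-f'\partial_\phi)+r^{-2}(\partial_\phi+im)^2 .$$

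Hence $L_0\mathbf Y=-r^{-1}L_1\mathbf Y+r^{-2}L_2\mathbf Y$, with

$$\begin{aligned}L_0&=\mathbf P(\partial_r-k\partial_\phi)^2+\omega\partial_\phi+\mathbf F'(\mathbf V_0)^T,\\ L_1&=\mathbf P(1-2k_1\partial_\phi)(\partial_r-k\partial_\phi)+[\mathbf F''(\mathbf V_0)\mathbf V_1]^T .\end{aligned}$$

The operator $L_2$ is of second order with bounded smooth coefficients, and it alone contains $m$. Put

$$\beta(r)=e^{ar}\sup_{|r'-r|\le1}\|\mathbf Y(r',\cdot)\|_{L^2}.$$

Interior parabolic estimates for (12) bound each derivative of $\mathbf Y$ by $C\beta e^{-ar}$. Let $\mathbf Z$ be $\mathbf Y$, cut off smoothly to vanish for $r\le2$. Then $\mathbf h=L_0\mathbf Z$ and $\partial_r\mathbf h$ are $O(\beta e^{-ar}/r)$, and the Laplace transform gives

$$\mathbf Z=\mathcal G*\mathbf h,\qquad\mathcal G(r)=\frac1{2\pi i}\int_{\mathrm{Re}\,\xi=\gamma}e^{-\xi r}\mathcal A(\xi)^{-1}d\xi .$$

*Green's function.* Let $\mathcal A_0$ be $\mathcal A$ with $\mathbf F'^T$ replaced by a large negative constant $-c$. Its Fourier symbols are $P_{ii}(\xi+ikn)^2+i\omega n-c$. In the strip $0\le\mathrm{Re}\,\xi\le a+1$, their modulus is at least $(1+|\mathrm{Im}\,\xi|)/C$. So $\mathcal A^{-1}$ has finitely many poles in the strip, and $\mathcal A^{-1}-\mathcal A_0^{-1}=O(|\xi|^{-2})$.

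The inverse transform of $\mathcal A_0^{-1}$ has symbols $-e^{iknr-\mu_n|r|}/(2P_{ii}\mu_n)$, where $\mu_n^2=(c-i\omega n)/P_{ii}$ and $\mathrm{Re}\,\mu_n>a+1$. For the difference, we shift the contour past $\mathrm{Re}\,\xi=a$ when $r>0$. This gives

$$\mathcal G(r)=-1_{r>0}\sum_\pm e^{-\kappa_\pm r}\mathbf w_\pm(\mathbf w^*_\pm,\cdot)+\tilde{\mathcal G}(r).$$

The remainder is $O(e^{-(a+\epsilon)r})$ for $r>0$, with some $\epsilon>0$, and $O(e^{-\gamma r})$ for $r<0$. The signs label $\kappa$ and $\bar\kappa$. There is one term if $\kappa$ is real.

*A polynomial bound.* It follows that

$$\beta(r)\le C+C\int_2^r\beta(x)\frac{dx}x+C\int_r^\infty e^{-(a-\gamma)(x-r)}\beta(x)\frac{dx}x .$$

Choose $c_1\in(0,a-\gamma)$ with $c_1\ge a-\gamma_1$. By (A2), the number $\beta_*=\sup_{r\ge r_1}\beta/(r^M+\epsilon_1e^{c_1r})$ is finite for each $\epsilon_1>0$. The inequality gives

$$\beta_*\le C_{r_1}+(C/M+C_M/r_1)\,\beta_* .$$

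Take $M$ large, then $r_1$ large, and let $\epsilon_1\to0$. This proves $\beta=O(r^M)$.

*The sharp power.* Suppose $\beta=O(r^M)$ with $M\ge\mathrm{Re}\,\alpha$. The splitting of $\mathcal G$ gives

$$(\mathbf Z,\partial_r\mathbf Z)=\sum_\pm c_\pm(r)\,(\mathbf w_\pm,-\kappa_\pm\mathbf w_\pm)+O(r^{M-1}e^{-ar}),$$

where $c_\pm'=-\kappa_\pm c_\pm-(\mathbf w_\pm^*,\mathbf h)$. The two vectors are independent, so $c_\pm=O(r^Me^{-ar})$.

The operator $L_1$ contains only one $r$-derivative, and its $\phi$-derivatives can be moved onto $\mathbf w^*$. Therefore

$$c_+'=(-\kappa+\alpha/r)c_++(\alpha'/r)c_-+O(r^{M-2}e^{-ar})$$

for some constant $\alpha'$. The substitution $\tilde c=c_+-\alpha'c_-/((\kappa-\bar\kappa)r)$ removes the cross term, which is absent for real $\kappa$. Thus

$$(r^{-\alpha}e^{\kappa r}\tilde c)'=O(r^{M-2-\mathrm{Re}\,\alpha}),$$

and likewise for $c_-$. Integration lowers $M$ to $\max(\mathrm{Re}\,\alpha,M-\tfrac12)$. After finitely many steps $M=\mathrm{Re}\,\alpha$, and then $r^{-\alpha}e^{\kappa r}c_+$ converges with error $O(1/r)$.

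The remainder is now $O(E/r)$ in $L^2$, and all its derivatives are $O(E)$. Interpolation gives $O(r^{-1/2}E)$ in $C^1$. Taking real and imaginary parts completes the proof. ∎

**(iii) Derive an exact balance of forces.** Put $y=r-R$ and $\chi=\chi_0(y)$. Here $\chi_0$ is a smooth cutoff equal to 1 for $y\le-2$ and to 0 for $y\ge-1$. Define coordinates $\hat q$ by

$$\langle\chi\mathbf W^\nu_{\hat q},\mathbf v\rangle=0,\qquad\mathbf v=\mathbf u-\mathbf U_{\hat q}.\tag{16}$$

At $\hat q=q_j$, the left side is $O(\eta)$ by (4), and its derivative in $\hat q$ is $-I+O(\eta)$. Its second derivatives are bounded. So there is a unique nearby solution $\hat q=q_j+O(\eta)$, Lipschitz for $t\ge1$. On $K$,

$$\mathbf v=\mathbf Q(r-\rho,\phi)+O(\eta),\qquad|\mathbf v|\le C(\eta+e^{\gamma y}).\tag{17}$$

From here on, $\mathbf U$ and $\mathbf W^\nu$ are placed at $\hat q$. Let $p=\dot{\hat q}-(0,0,\omega)$ and $\mathcal N=\mathbf F(\mathbf U+\mathbf v)-\mathbf F(\mathbf U)-\mathbf F'(\mathbf U)\mathbf v$. Then

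$$(\partial_t-\mathbf P\Delta-\mathbf F'(\mathbf U))(\chi\mathbf v)=\chi\mathcal N-\chi p^\nu\partial_\nu\mathbf U+(\chi_t-\mathbf P\Delta\chi)\mathbf v-2\mathbf P\nabla\chi\cdot\nabla\mathbf v .\tag{18}$$

Differentiate (16), integrate by parts and use (12). This gives the exact identity

$$M^\nu_{\nu'}p^{\nu'}=\big\langle(\chi_t+\mathbf P\Delta\chi)\mathbf W^\nu+2\mathbf P\nabla\chi\cdot\nabla\mathbf W^\nu,\mathbf v\big\rangle+\langle\chi\mathbf W^\nu,\mathcal N\rangle .\tag{19}$$

The mass matrix is

$$M^\nu_{\nu'}=\langle\chi\mathbf W^\nu,\partial_{\nu'}\mathbf U\rangle-\langle\chi\partial_{\nu'}\mathbf W^\nu,\mathbf v\rangle=\delta^\nu_{\nu'}+O(\eta).$$

**(iv) Show that the deviation decays toward the core.**

**Lemma 2.** *Fix $\gamma'\in(a/2,\gamma)$. For $t\ge Cd$, we have $|\mathbf v|\le Ce^{\gamma'y}$ on $K$, and $|p|+|M-I|\le Ce^{-\gamma d_j}$.*

*Proof.* We use a weight adapted to the shape of the region:

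$$\varpi=e^{\gamma d_j(r/R-1)}=e^{-\gamma d_j}e^{\gamma r+g},\qquad g=\gamma r\,(d_j/R-1)\le0 .$$

By (14), $g$ has Lipschitz constant $O(\eta)$ on the plane. For $y\le0$, we have $e^{\gamma y}\le\varpi\le e^{\gamma'y}$. Put $n(t)=\sup|\chi\mathbf v|/\varpi$.

By (17),

$$\chi|\mathcal N|\le C\chi|\mathbf v|^2\le C(1+\eta n)\varpi .$$

The derivatives of $\chi$ are supported where $\varpi$ is of order one, and $\nabla\mathbf v$ is bounded there by parabolic regularity. Since $a>\gamma$, we have $\int E\varpi\le Ce^{-\gamma d_j}$. Equation (19) then gives

$$|p|\le C(1+\eta n)e^{-\gamma d_j}.$$

As $\varpi\ge e^{-\gamma d_j}$, the whole right side of (18) is bounded by $C(1+\eta n)\varpi$.

Fix $T_0$ so that the decay factor in (A2) is at most $1/4$. On $[t,t+T_0]$, freeze the weight, and replace $\mathbf U$ on the left of (18) by the rigid spiral through $\hat q(t)$. Both $\ln\varpi$ and $\mathbf U$ change by $O(\eta)$ on the support of $\chi$, so the bound on the right side is preserved.

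For times up to $T_0$, the kernel of $\Psi$ has a Gaussian bound, because $\mathbf P$ is diagonal and $\mathbf F'(\mathbf U)$ is bounded. Conjugation by $e^g$ multiplies this kernel by $e^{g(x')-g(x)}$. Hence $\|e^{-g}\Psi e^g-\Psi\|_\gamma\le C\eta$.

At time $t$, the function $\mathbf v_1=e^{\gamma d_j-g}\chi\mathbf v$ has norm $\|\mathbf v_1\|_\gamma=(1+O(\eta))\,n$. By (16),

$$\langle\mathbf W^\nu,\mathbf v_1\rangle=\langle\mathbf W^\nu,(1-e^g)\mathbf v_1\rangle=O(\eta n).$$

So (A2) gives $\|\Psi(t+T_0,t)\mathbf v_1\|_\gamma\le(\tfrac14+C\eta)\,n$. Duhamel's formula and Gronwall's inequality now give $n\le C(1+n(t))$ on the interval, and

$$n(t+T_0)\le\tfrac12n(t)+C .$$

Since $n(1)\le Ce^{\gamma c_0d}$, we obtain $n\le C$ for $t\ge Cd$. The three bounds follow. ∎

**(v) Evaluate the force and prove Theorem 1.** Put $G_*=d^{\mathrm{Re}\,\alpha+1/2}e^{-ad_j}$, which is comparable to $\max_l|G_{jl}|$. For $0\le r\le R$,

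$$rE(r)\le Cd^{\mathrm{Re}\,\alpha+1}e^{-aR}(1+|y|)^Ce^{a|y|}.$$

Together with (14), this shows that for each $a'>a$,

$$\int_{y\le0}E(r)\,e^{a'y}(1+|y|)\,dS\le C_{a'}G_* .\tag{20}$$

By Lemmas 1 and 2, the integrand in (19) is $O(Ee^{2\gamma'y})$. So $p=O(G_*)$, and the region $r<d/2$ contributes an exponentially small fraction of $G_*$.

Choose $\mu\in(0,1)$ with $2\gamma'(1-\mu)>a$. By (20), each of the following changes to (19) costs $O(\eta^\mu G_*)$.

1. Replace $M$ by $I$. Drop $\chi_t$, and replace $\Delta\chi$ by $\chi_0''$ and $\nabla\chi$ by its radial part $\chi_0'$. By (14), the coefficients change by $O(\eta)$.
2. Replace $\mathbf W^\nu$ by its tail placed at $q_j$. Replace $r^{\alpha+1}$ by $d_j^{\alpha+1}$, and $\phi$ by $\tau-ky$, where $\tau=\Phi_j+\sigma_j\theta-f(R)$. Relative to the envelope $E$, the error is $O(\eta(1+|y|))$.
3. Replace $\mathbf v$ by $\mathbf Q$ and $\mathbf U$ by $\mathbf V_0$. The change in $\mathcal N$ is $O(\eta)$ by (17), and $O(e^{2\gamma'y})$ by Lemma 2. It is therefore $O(\eta^\mu e^{2\gamma'(1-\mu)y})$.
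4. Replace $R$ by $\rho$. They agree to $O(\eta)$ where $\rho\le d_j+\Lambda$. The other directions contribute $O(d^{-1/2}G_*)$, because $e^{-a\Lambda}=1/d$.

The remaining radial integral is that of the one-dimensional collision. Put

$$\boldsymbol\psi=e^{-\kappa y}\mathbf w(\tau-ky),\qquad\tilde{\mathbf Q}=\mathbf S(y,\tau)-\mathbf V_0(\tau-ky),$$

and let $\mathcal N_0=\mathbf F(\mathbf S)-\mathbf F(\mathbf V_0)-\mathbf F'(\mathbf V_0)\tilde{\mathbf Q}$. The integral is

$$\mathcal I(\tau)=\int_{-\infty}^0\Big[(\chi_0''\boldsymbol\psi+2\chi_0'\boldsymbol\psi_y)\cdot\mathbf P\tilde{\mathbf Q}+\chi_0\,\boldsymbol\psi\cdot\mathcal N_0\Big]dy .$$

Let a bar denote the average over $\tau$, and define the flux

$$\mathcal J(y)=\overline{\boldsymbol\psi\cdot\mathbf P\tilde{\mathbf Q}_y-\boldsymbol\psi_y\cdot\mathbf P\tilde{\mathbf Q}} .$$

The two factors satisfy

$$\omega\tilde{\mathbf Q}_\tau=\mathbf P\tilde{\mathbf Q}_{yy}+\mathbf F'(\mathbf V_0)\tilde{\mathbf Q}+\mathcal N_0,\qquad-\omega\boldsymbol\psi_\tau=\mathbf P\boldsymbol\psi_{yy}+\mathbf F'(\mathbf V_0)^T\boldsymbol\psi .$$

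Hence $\mathcal J'=-\overline{\boldsymbol\psi\cdot\mathcal N_0}=O(e^{(2\gamma-a)y})$. One integration by parts gives

$$\bar{\mathcal I}=-\int_{-\infty}^0(\chi_0\mathcal J)'\,dy=\mathcal J(-\infty)=:J .\tag{21}$$

This number does not depend on the cutoff.

Define the corrected coordinates as the average of $\hat q$ over the preceding period $2\pi/\omega$, with $\pi$ added to the phase. They lie within $O(\eta)$ of $q_j$, and their drift is the period average of $p$. During one period, $\tau$ advances at rate $\omega+O(\eta)$, and $\rho$ changes by $O(\eta)$ in the contributing directions. Thus, up to $O(\eta^\mu G_*)$,

$$\dot X_j+i\dot Y_j=\oint e^{i\theta}(F_N+i\sigma_jF_T)\,d\theta,\qquad\dot\Phi_j-\omega=\oint F_\Phi\,d\theta,$$

where

$$F_\nu=\mathrm{Re}\big[C_\nu J\,d_j^{\alpha+1}e^{-\kappa\rho(\theta)}\big].$$

This is the boundary integral proposed in [1], with its correct leading-order density.

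The arcs where $\rho\le d_j+\Lambda$ are disjoint, with at most one per neighbor. On each arc, $e^{i\theta}=e^{i\theta_{jl}}+O(\eta)$ and $d_j/d_{jl}=1+O(\eta)$. Completing the Gaussian integrals and including the more distant neighbors costs $O(d^{-1/2}G_*)$. By (3), neighbor $l$ contributes

$$2\sqrt{\frac\pi\kappa}\;\frac{e^{-\kappa d_{jl}}}{d_{jl}}\sqrt{\frac{d_{jl}d_{lj}}{d_{jl}+d_{lj}}}$$

to $\oint e^{-\kappa\rho}d\theta$. This gives (6), with

$$A_\nu=2\sqrt{\pi/\kappa}\;C_\nu J .\tag{22}$$

Evaluating the right side of (6) at the corrected coordinates changes it by $O(\eta G_*)$. Theorem 1 follows. ∎

**(vi) Remove the tolerance and prove Theorem 2.** Steps (iii) and (iv) apply unchanged with $3\Lambda$ in place of $\Lambda$. Take $\gamma'\ge\gamma_2$. We claim that, after twice the transient of Lemma 2, the coordinates $\hat q$ satisfy (4) on the smaller sets defined by $\Lambda$, with a tolerance that tends to zero as $d\to\infty$.

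Suppose not. Choose states with $d\to\infty$, and space-time points where the defect stays above a fixed positive number. By Lemma 2 and (A4), these points lie within a bounded distance of an interface, say between $j$ and $l$. There

$$r_l-d_{lj}=r_j-d_{jl}+O(1)\le\Lambda+O(1),$$

so $r_l\le d_l+2\Lambda+O(1)$. By (13), the two enlarged sets cover every fixed neighborhood of these points, apart from a strip whose width tends to zero.

Center space and time at the chosen points, and rotate $\vec N_{jl}$ to the $z$-axis. By parabolic regularity, a subsequence converges to a solution $\mathbf u_\infty$ on the plane for all $t\le0$. Since $p\to0$, the phases defined by $\hat q$ converge to those of two opposing plane waves. Place $\mathbf S$ according to these phases. Equation (17) and Lemma 2 give

$$|\mathbf u_\infty-\mathbf S|\le C\min(\delta_0,\,e^{-\gamma_2|z|}).$$

Thus $n_\infty=\sup e^{\gamma_2|z|}|\mathbf u_\infty-\mathbf S|$, taken over space and $t\le0$, is finite. Duhamel's formula from $t=-\infty$ and (A5) give $n_\infty\le C\delta_0n_\infty$. For small $\delta_0$ this forces $\mathbf u_\infty=\mathbf S$, which contradicts the choice of points.

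The drift of $\hat q$ also tends to zero. Theorem 1 can therefore be applied to $\hat q$ with $\delta=o(1)$. ∎

**(vii) Classify the bound pairs.** For bounded $s$,

$$G_{12}=G(D/2,D/2)\,e^{-\kappa s/2}\,(1+O(1/D)),$$

and $G_{21}$ follows by reversing the sign of $s$. Differentiating (2) gives $k\dot s=\dot\Phi_1-\dot\Phi_2+O(G_*/D)$. Inserting (6) yields (8).

Write $c=\cosh(\kappa s/2)$, which is nonzero, and $T=\tanh(\kappa s/2)$. For $b>0$, the condition $\dot D=0$ means $\zeta c=i\varrho$ with $\varrho$ real. Since $\zeta'/\zeta=-\kappa/2+O(1/D)$, its solutions have asymptotic spacing $2\pi/b$, and $\varrho$ alternates in sign. The condition $\dot s=0$ then reads

$$\mathrm{Im}(BT)=\frac{H(s)}{2|c|^2}=0 .$$

At such a point, the leading-order Jacobian in $(D,s)$ is

$$\varrho\begin{pmatrix}-b&\mathrm{Im}(\kappa T)\\-b\,BT&\mathrm{Im}(\kappa B)\end{pmatrix}.$$

Its trace is $\varrho\,[\mathrm{Im}(\kappa B)-b]$. Since $BT$ is real, its determinant is

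$$-b\varrho^2\,\mathrm{Im}[\kappa B(1-T^2)]=-b\,|\zeta|^2H'(s).$$

Together with $H'(0)=\mathrm{Im}(\kappa B)$, this gives the classification in Sec. II.
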